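# A one-bend proof of the formula for the topological complexity of Euclidean configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the space of $n$ distinct ordered points in $\mathbb R^m$ has topological complexity $2n-1$ for odd $m$ and $2n-2$ for even $m$. One formula gives an optimal motion planner in both cases. Its domains are open, and each of its paths consists of two straight segments. One calculation in a product of spheres gives both lower bounds.

## 1. Introduction

Let
$$F=F(\mathbb R^m,n)=\{(x_1,\dots,x_n)\in(\mathbb R^m)^n : x_i\ne x_j\text{ for } i\neq j\}.$$
A *rule* on a subset $U\subset F\times F$ is a choice of a path in $F$ from $x$ to $y$ that depends continuously on $(x,y)\in U$. The *topological complexity* $\mathsf{TC}(F)$ is the least number of open sets that cover $F\times F$ and each admit a rule [1].

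**Theorem** (Farber–Yuzvinsky [4], Farber–Grant [3]). *For all $m,n\ge2$,*
$$\mathsf{TC}(F(\mathbb R^m,n))=\begin{cases}2n-1,& m\text{ odd},\\ 2n-2,& m\text{ even}.\end{cases}$$

### Previous proofs

Farber and Yuzvinsky [4] settled $m=2$ and all odd $m$. They also obtained the lower bound for all even $m$, using the cohomology ring of $F$ and its no-broken-circuit basis. Farber and Grant [3] proved the remaining upper bound by obstruction theory for fibrewise joins.

More elementary arguments came later. Mas-Ku and Torres-Giese [9] built a planner with $2n-1$ rules by counting the distinct projections of the points onto a line. For odd $m$ they deduced the lower bound from a retraction of $F$ onto $(S^{m-1})^{n-1}$. Farber [2] streamlined their planner and reached $2n-2$ rules for even $m$. Zapata and González [10] streamlined it further. For $m=2$, Grant, Lupton and Oprea [6] gave a group-theoretic proof of the lower bound.

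The simplest complete proof that I know in the literature combines the planners of [2, 10] with the lower bounds of [4, 9]. For even $m$, its upper bound has four steps (see [10, §3.2]):

1. Stratify $F\times F$ by two projection counts and by whether two directions are antipodal.
2. On each stratum, break ties, project the two configurations onto lines, align the lines by translations and a rotation, and reorder the points in three further moves.
3. Use the closure relations among the strata to assemble $2n-2$ domains of continuity.
4. Pass to an open cover using the theory of Euclidean neighbourhood retracts.

### What is new

The contribution of this paper is the proof, together with the planner it produces.

* **Upper bound.** Formula (1) below replaces all four steps. We project the start and the goal onto *perpendicular* directions, so one intermediate configuration can be reached in a straight line from both. We break ties using the *$k$-th largest* gap between projections. Unlike the smallest nonzero gap, this is continuous on all of $F\times F$, so the domains are automatically open and nothing has to be glued.
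* **Lower bound.** One map from a product of spheres to $F\times F$ handles both parities. No description of $H^*(F)$ is needed.

Several ingredients are borrowed. Counting projections comes from [9]. Breaking ties by shifts proportional to the labels, using the direction $x_2-x_1$, and using a vector field on an odd sphere all appear in [2, 10]. The cup-product bound is due to Schwarz and Farber [1], and our product of $2n-3$ classes is, up to sign, the one in [4]. Testing such products on a pair of tori is a known technique; see Knudsen [8, §2] and compare [6].

The only outside results we use are textbook facts about singular cohomology: homotopy invariance, the exact sequence of a pair, relative cup products, and the Künneth formula for products of spheres [7, §§3.1–3.2].

## 2. The upper bound

Choose orthonormal vectors $e,f\in\mathbb R^m$, depending continuously on $x\in F$, as follows. If $m$ is odd, take them constant. If $m$ is even, identify $\mathbb R^m$ with $\mathbb C^{m/2}$ and take
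$$e=\frac{x_2-x_1}{|x_2-x_1|},\qquad f=\sqrt{-1}\,e.$$
For $(x,y)\in F\times F$, put
$$a_j=\langle x_j,e\rangle,\qquad b_j=\langle y_j,f\rangle\qquad(1\le j\le n),$$
where both $e$ and $f$ are evaluated at $x$.

Sort $a_1,\dots,a_n$, keeping repetitions, and record the $n-1$ gaps between consecutive terms. Do the same for $b_1,\dots,b_n$. List all these gaps together in decreasing order,
$$g_1\ge g_2\ge\dots\ge g_{2n-2}\ge0,$$
and set $g_0=1$. Sorting is continuous, so each $g_k$ is a continuous function on $F\times F$.

**The rules.** For $0\le k\le 2n-2$, define $w^k=w^k(x,y)\in(\mathbb R^m)^n$ by
$$w^k_j=\Big(a_j+\frac jn\,g_k\Big)e+\Big(b_j+\frac jn\,g_k\Big)f. \tag{1}$$
Consider the path that goes straight from $x$ to $w^k$ during $[0,\frac12]$ and straight from $w^k$ to $y$ during $[\frac12,1]$. As a path in $(\mathbb R^m)^n$, it depends continuously on $(x,y)\in F\times F$.

Let $U_k$ be the set of pairs $(x,y)$ for which this path stays in $F$. Since $F$ is open and $[0,1]$ is compact, $U_k$ is open. By construction it admits a rule.

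**Lemma 1.** *If exactly $k$ of the $2n-2$ gaps of $(x,y)$ are nonzero, then $(x,y)\in U_k$.*

*Proof.* We have $g_k>0$, and every gap is either $0$ or at least $g_k$. Let $i\ne j$ and $0<t\le1$. The $e$-coordinates of the $i$-th and $j$-th points of $(1-t)x+tw^k$ differ by
$$(a_i-a_j)+t\,\frac{i-j}{n}\,g_k.$$
The first term is either $0$ or at least $g_k$ in absolute value, because $|a_i-a_j|$ is a sum of gaps. The second term is nonzero and less than $g_k$ in absolute value. So their sum is nonzero, and the two points are distinct. As $x\in F$, the whole segment from $x$ to $w^k$ lies in $F$.

The same argument, with $f$ and $b_j$ in place of $e$ and $a_j$, applies to $(1-t)y+tw^k$. ∎

Thus $U_0,\dots,U_{2n-2}$ cover $F\times F$, and $\mathsf{TC}(F)\le 2n-1$.

If $m$ is even, then $a_2-a_1=|x_2-x_1|>0$, so some gap is always nonzero. Hence $U_0$ is not needed, and $\mathsf{TC}(F)\le 2n-2$.

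## 3. The lower bound

We use integral cohomology. Fix a generator $\omega\in H^{m-1}(\mathbb R^m\setminus0)$. For a map $\varphi$ from any space to $\mathbb R^m\setminus0$, write $[\varphi]=\varphi^*\omega$. Then $[\varphi]^2=0$. By a linear homotopy, $[\varphi]$ is unchanged if we multiply $\varphi$ by a positive constant, or add a map $\psi$ with $|\psi|<|\varphi|$ everywhere.

For $i\neq j$, define
$$\zeta_{ij}=[x_j-x_i]-[y_j-y_i]\in H^{m-1}(F\times F).$$
The next lemma is the standard cup-product bound [1, Theorem 7]. We include its proof.

**Lemma 2.** *If a product of $r$ classes of the form $\zeta_{ij}$, with repetitions allowed, is nonzero, then $\mathsf{TC}(F)>r$.*

*Proof.* A rule on $V$ is a homotopy between the two projections $V\to F$. So every $\zeta_{ij}$ vanishes on $V$ and lifts to $H^*(F\times F,V)$. Suppose that open sets $V_1,\dots,V_r$, possibly empty, admit rules and cover $F\times F$. Lift the $l$-th factor to $H^*(F\times F,V_l)$. The product of the lifts lies in $H^*(F\times F,V_1\cup\dots\cup V_r)=0$, so the original product is zero. ∎

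Let $T=(S^{m-1})^{2n-2}$, whose coordinates are unit vectors $u,v,u_3,v_3,\dots,u_n,v_n$. Put
$$\alpha=[u],\qquad\beta=[v],\qquad\alpha_j=[u_j],\qquad\beta_j=[v_j].$$
By the Künneth formula, the product of these $2n-2$ classes generates the top cohomology group of $T$, which is $\mathbb Z$.

Define $\Phi=(x,y)\colon T\to F\times F$ by
$$x=\Big(0,\ u,\ \frac{u_3}3,\dots,\frac{u_n}n\Big),\qquad y=-\Big(v,\ 0,\ \frac{v_3}3,\dots,\frac{v_n}n\Big).$$
In each tuple the $n$ points have different norms, so both tuples lie in $F$. For $3\le j\le n$ we read off
$$\begin{aligned}
\Phi^*\zeta_{12}&=[u]-[v]&&=\alpha-\beta,\\
\Phi^*\zeta_{1j}&=[u_j/j]-[v-v_j/j]&&=\alpha_j-\beta,\\
\Phi^*\zeta_{j2}&=[u-u_j/j]-[v_j/j]&&=\alpha-\beta_j.
\end{aligned}$$

Let $P=\prod_{j=3}^n\zeta_{1j}\zeta_{j2}$. This has $2n-4$ factors, and $P=1$ if $n=2$. Since $\alpha^2=\beta^2=0$, multiplication by $\alpha\beta$ kills every monomial containing $\alpha$ or $\beta$. Therefore
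$$\mu:=\alpha\beta\,\Phi^*P=\alpha\beta\prod_{j=3}^n(\alpha_j-\beta)(\alpha-\beta_j)=\pm\,\alpha\beta\prod_{j=3}^n\alpha_j\beta_j$$
generates the top cohomology group of $T$.

For every $m$,
$$\alpha\,\Phi^*(\zeta_{12}P)=\alpha(\alpha-\beta)\,\Phi^*P=-\mu\ne0.$$
So $\zeta_{12}P$ is a nonzero product of $2n-3$ factors, and Lemma 2 gives $\mathsf{TC}(F)\ge2n-2$.

If $m$ is odd, then $\alpha$ and $\beta$ have even degree and commute, so
$$\Phi^*(\zeta_{12}^2P)=(\alpha-\beta)^2\,\Phi^*P=-2\mu\ne0.$$
This product has $2n-2$ factors, and Lemma 2 gives $\mathsf{TC}(F)\ge2n-1$.

Together with Section 2, this proves the Theorem. ∎

## 4. Two by-products

Neither of the following is needed for the Theorem.

**The fewest segments.** Section 2 attains the minimal number of rules using paths with two straight segments. No planner can use a single segment for every pair, because the segment from $x$ to $-x$ passes through $(0,\dots,0)\notin F$. So formula (1) minimizes the number of rules and the maximal number of segments at the same time.

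**Sequential motion planning.** For $s\ge2$, define $\mathsf{TC}_s(F)$ in the same way, using open covers of $F^s$ and paths that visit $x^1,\dots,x^s$ at prescribed times. González and Grant [5] proved that $\mathsf{TC}_s(F)$ equals $s(n-1)+1$ for odd $m$ and $s(n-1)$ for even $m$. Our argument gives this as well.

For the upper bound, evaluate $e$ and $f$ at $x^1$. Project $x^r$ onto $e$ for odd $r$ and onto $f$ for even $r$, and list all $s(n-1)$ gaps together. Join consecutive configurations through the point given by (1), taking the $a_j$ from the odd-numbered configuration and the $b_j$ from the even-numbered one. The proof of Lemma 1 is unchanged. It gives an open cover indexed by $0\le k\le s(n-1)$, and $k=0$ is not needed when $m$ is even.

For the lower bound, all $s$ projections to $F$ are homotopic on the domain of a rule. So Lemma 2 holds for the classes $\zeta_{ij}$, formed from $(x,y)=(x^1,x^2)$, together with the $(s-2)(n-1)$ classes
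$$[x^r_j-x^r_1]-[x^1_j-x^1_1]\qquad(3\le r\le s,\ \ 2\le j\le n).$$
Extend $\Phi$ by setting $x^r=(0,u^r_2/2,\dots,u^r_n/n)$ for $r\ge3$, with new sphere coordinates $u^r_j$. The displayed class pulls back to $[u^r_j]$ minus a class coming from $T$.

Now multiply $\zeta_{12}P$, or $\zeta_{12}^2P$ if $m$ is odd, by all the displayed classes. In the pullback, the Künneth component containing every $[u^r_j]$ is, up to sign, the nonzero class found in Section 3 times $\prod_{r,j}[u^r_j]$. So the product is nonzero. It has $s(n-1)-1$ factors for even $m$ and $s(n-1)$ factors for odd $m$, as required.

## References

1. M. Farber, *Topological complexity of motion planning*, Discrete Comput. Geom. 29 (2003), 211–221.
2. M. Farber, *Configuration spaces and robot motion planning algorithms*, arXiv:1701.02083.
3. M. Farber and M. Grant, *Topological complexity of configuration spaces*, Proc. Amer. Math. Soc. 137 (2009), 1841–1847.
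4. M. Farber and S. Yuzvinsky, *Topological robotics: subspace arrangements and collision free motion planning*, Amer. Math. Soc. Transl. Ser. 2, 212 (2004), 145–156.
5. J. González and M. Grant, *Sequential motion planning of non-colliding particles in Euclidean spaces*, arXiv:1309.4346.
6. M. Grant, G. Lupton and J. Oprea, *New lower bounds for the topological complexity of aspherical spaces*, arXiv:1309.4192.
7. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
8. B. Knudsen, *Farber's conjecture and beyond*, arXiv:2402.03022.
9. H. Mas-Ku and E. Torres-Giese, *Motion planning algorithms for configuration spaces*, arXiv:1404.6310.
10. C. A. Ipanaque Zapata and J. González, *Multitasking collision-free optimal motion planning algorithms in Euclidean spaces*, arXiv:1906.03239.
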